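\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\eps}{\varepsilon}

\title[Fourier decay of nonlinear images]{Fourier decay of nonlinear images of self-similar measures: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42A38 (primary), 28A80 (secondary)}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Banaji and Yu on polynomial Fourier decay for images of self-similar measures under real-analytic maps $\RR^k\to\RR^d$. The original proof relies on Khalil's flattening theorem, and through it on inverse theorems from additive combinatorics. We replace this input by a one-page argument, based on the fact that the Fourier transform of a self-similar measure stays bounded away from $1$ at high frequencies. The required \L{}ojasiewicz-type inequality then follows from Taylor's formula. The proof treats all rotation groups alike, so it also confirms a conjecture of Banaji and Yu on non-degenerate maps, and it applies to smooth maps of finite type.
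\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fourier decay of nonlinear images}
For a Borel probability measure $\nu$ on $\RR^d$, write
\[
\widehat\nu(\xi)=\int e^{i\langle\xi,x\rangle}\,d\nu(x).
\]
We say that $\nu$ has \emph{polynomial Fourier decay} if $|\widehat\nu(\xi)|=O(|\xi|^{-\sigma})$ for some $\sigma>0$. A self-similar measure $\mu$ need not have any Fourier decay, but Kaufman~\cite{Ka} discovered that its pushforward $\mu_f$ under a nonlinear map $f$ may have it nonetheless.

\begin{ques}
For which self-similar measures $\mu$ on $\RR^k$ and which maps $f\colon\RR^k\to\RR^d$ does $\mu_f$ have polynomial Fourier decay?
\end{ques}

Our subject is the following answer, due to Banaji and Yu \cite[Theorem~1.3]{BY2}. We write $f_v=\langle v,f\rangle$ for $v\in\Sph^{d-1}$. Point masses do not count as self-similar measures, and no separation condition is assumed.

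\begin{thm}\label{thm:main}
Let $\mu$ be a self-similar measure on $\RR^k$, and let $H$ be the affine hull of its support. Let $f\colon\RR^k\to\RR^d$ be real analytic, and suppose that no affine hyperplane of $\RR^d$ contains $f(H)$. Then each of the following conditions implies that $\mu_f$ has polynomial Fourier decay:
\begin{enumerate}
\item there is no $v\in\Sph^{d-1}$ for which $f_v|_H$ is affine;
\item $\mu$ has polynomial Fourier decay when $H$ is identified isometrically with $\RR^{\dim H}$.
\end{enumerate}
\end{thm}

The proof in \cite{BY2} has two main ingredients. One is the decay of $\widehat\mu$ outside a sparse set of frequencies. This is obtained from Khalil's flattening theorem~\cite{Kh}, whose proof uses Hochman's inverse theorem~\cite{Ho} and the asymmetric Balog--Szemer\'edi--Gowers theorem. The other is a uniform \L{}ojasiewicz inequality, proved using interpolation determinants and the fact that products of self-similar measures do not charge proper varieties. The rotations are handled by a rigidity theorem for the eikonal equation.

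We keep the overall strategy but need none of these tools. Our proof uses Taylor's formula, the Fourier transform of a Gaussian and elementary probability; the references serve only for attribution. It also gives more. Theorem~\ref{thm:general} below contains the refined result \cite[Theorem~3.1]{BY2} and proves \cite[Conjecture~5.10]{BY1}.

\subsection*{Structure of the paper}
Section~\ref{s:prelim} contains notation and background. In Section~\ref{s:ideas} we state Theorem~\ref{thm:general}, deduce Theorem~\ref{thm:main} from it, and state the two ingredients, Theorems~\ref{thm:Lo} and~\ref{thm:flat}. Section~\ref{s:proof} derives Theorem~\ref{thm:general} from these. Section~\ref{s:lo} derives Theorem~\ref{thm:Lo} from Theorem~\ref{thm:flat}, which is proved from scratch in Section~\ref{s:flat}. Section~\ref{s:open} lists two questions.

\section{Preliminaries and background literature}\label{s:prelim}

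\subsection{General notation}
Both $a\ll b$ and $a=O(b)$ mean $|a|\leq Cb$ for a constant $C$. Balls $B(y,r)$ are closed. The \emph{concentration function} of a probability measure $\nu$ on $\RR^k$ is
\[
Q(\nu,r)=\sup_{y}\nu(B(y,r)).
\]
Covering a large ball by small ones gives
\begin{equation}\label{e:cover}
Q(\nu,Lr)\ll_k L^kQ(\nu,r)\qquad(L\geq1).
\end{equation}

\subsection{Smooth maps and their properties}
A smooth map is \emph{flat at $x$} if all its partial derivatives of order at least $1$ vanish at $x$. An analytic map on a connected open set which is flat at some point is constant.

For a smooth real function $\phi$ on $\RR^k$, define the $\RR^2$-valued map
\[
G_\phi=\bigl(|\nabla\phi|^2,\ \Delta\phi\bigr).
\]
This map does not see rotations. If $\psi$ is a similarity of ratio $r$, the chain rule gives
\begin{equation}\label{e:scaling}
G_{\phi\circ\psi}=r^2\,G_\phi\circ\psi .
\end{equation}
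It does, however, see nonlinearity.

\begin{lma}\label{l:bochner}
If $G_\phi$ is flat at $x$, then so is $\nabla\phi$.
\end{lma}
\begin{proof}
The product rule gives Bochner's identity
\[
\sum_{j,l}(\partial_j\partial_l\phi)^2=\tfrac12\Delta|\nabla\phi|^2-\langle\nabla\phi,\nabla\Delta\phi\rangle .
\]
The right side vanishes to infinite order at $x$. Hence so does each $\partial_j\partial_l\phi$.
\end{proof}

\subsection{Self-similar measures and their branches}\label{ss:branches}
Let $T_1,\dots,T_N$ be similarities of $\RR^k$ with ratios $\lambda_1,\dots,\lambda_N\in(0,1)$, and let $p_1,\dots,p_N>0$ have sum $1$. The associated self-similar measure is the probability measure with $\mu=\sum_j p_j\mu_{T_j}$. Its support $K$ is compact and satisfies $T_j(K)\subseteq K$. Put $\rho=\min_j\lambda_j$. After a translation and a dilation, which do not affect our results, we assume
\[
0\in K\subseteq B(0,1).
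\]

Let $0<r\leq1$. Choose indices $j_1,j_2,\dots$ independently with probabilities $p_j$, and stop the composition $T_{j_1}\circ T_{j_2}\circ\cdots$ as soon as its ratio is at most $r$. (For $r=1$ this gives the identity.) We call the resulting random similarity $\psi(x)=Ax+b$ an \emph{$r$-branch}. It has three properties.
\begin{itemize}
\item[(B1)] If $X$ has law $\mu$ and is independent of $\psi$, then $\psi(X)$ has law $\mu$. This follows by iterating the equation defining $\mu$.
\item[(B2)] The ratio of $\psi$ lies in $[\rho r,r]$, and $\psi(K)\subseteq K\cap B(b,r)$.
\item[(B3)] For $r\leq1/2$, the ratio of $\psi$ takes $O((\log(1/r))^N)$ values. Indeed, it has the form $\prod_j\lambda_j^{n_j}$ with $n_j\ll\log(1/r)$.
\end{itemize}

\subsection{Earlier work on nonlinear images}
After Kaufman's paper~\cite{Ka}, homogeneous self-similar measures on the line were treated by Mosquera and Shmerkin~\cite{MS}. General ones on the line were treated by Algom, Chang, Wu and Wu~\cite{ACWW}, and by Baker and Banaji~\cite{BB}. Algom and Khalil~\cite{AK} considered maps $\RR\to\RR^d$, and Banaji and Yu~\cite{BY1,BY2} considered measures on $\RR^k$.

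We follow a scheme that goes back to Kaufman and is set out in general form by Baker, Khalil and Sahlsten~\cite{BKS}. One linearises $f$ on small copies of $\mu$, obtains an average of $|\widehat\mu|$ over many frequencies, and shows that these frequencies are spread out. The use of (B3) in this context also comes from earlier work; see \cite{ACWW,AK,BY2}.

\section{Proof ideas and further results}\label{s:ideas}

\subsection{A more refined pushforward result}

\begin{thm}\label{thm:general}
Let $\mu$ be a self-similar measure on $\RR^k$ whose support $K$ lies in no affine hyperplane. Let $f$ be a $C^\infty$ map from an open neighbourhood of $K$ to $\RR^d$. Assume one of the following:
\begin{itemize}
\item[(a)] for every $v\in\Sph^{d-1}$, the map $\nabla f_v$ is flat at no point of $K$;
\item[(b)] $\mu$ has polynomial Fourier decay and, for every $v\in\Sph^{d-1}$, the function $f_v$ is flat at no point of $K$.
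\end{itemize}
Then $\mu_f$ has polynomial Fourier decay.
\end{thm}

\begin{rem}
In \cite{BY2}, an analytic map is called \emph{non-degenerate} if no $\nabla f_v$ is constant on a ball. Such a map satisfies (a). In \cite[Theorem~3.1]{BY2} it is required in addition that no $|\nabla f_v|$ be constant on a ball, or else that the rotations generate a semigroup of subexponential growth. The statement that non-degeneracy alone suffices is \cite[Conjecture~5.10]{BY1}; see \cite[Remark~3.2]{BY2}. For example, we may take $f(x)=|x-a|$ with $a\notin K$ and $k\geq2$, whatever the rotations are. The remaining case of \cite[Theorem~3.1]{BY2} is contained in (b).
\end{rem}

\subsection{Deducing Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main} from Theorem~\ref{thm:general}]
Each $T_j$ maps $K$ into $K$, and hence $H$ into $H$. We may therefore take $H$ as the ambient space. Under (1), each $\nabla f_v$ is analytic and non-constant, so it is nowhere flat and (a) holds. Since $f(H)$ lies in no hyperplane, each $f_v$ is non-constant and so nowhere flat. Thus (2) implies (b).
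\end{proof}

From now on, $\mu$ is as in Theorem~\ref{thm:general} and is normalised as in Section~\ref{ss:branches}. Implicit constants may depend on $\mu$ unless we say otherwise.

\subsection{A uniform measure \L{}ojasiewicz inequality}

\begin{thm}\label{thm:Lo}\leavevmode
\begin{itemize}
\item[(i)] There is $\alpha>0$ with the following property. If $h\in C^2(\RR^k)$ has Hessian of operator norm at most $M$ on $B(0,1)$, then
\[
\mu\{|h|\leq t^4,\ |\nabla h|>t\}\ll_M t^\alpha\qquad(0<t\leq1).
\]
\item[(ii)] Let $g_\theta\colon\RR^k\to\RR^n$ be smooth maps indexed by a compact metric space $\Theta$, such that $g_\theta(x)$ and all its $x$-derivatives are continuous in $(\theta,x)$. Suppose that no $g_\theta$ has zero Taylor series at a point of $K$. Then there is $\beta>0$ such that, uniformly in $\theta\in\Theta$ and $\delta>0$,
\[
\mu\{|g_\theta|\leq\delta\}\ll\delta^\beta .
\]
\end{itemize}
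\end{thm}

Part (ii) plays the role of \cite[Theorem~3.7]{BY2}; related estimates appear in \cite{KLW,DFSU,BHZ}. We obtain it from (i) by passing from one order of derivatives to the next, a standard device for sublevel sets.

\subsection{Fourier decay outside sparse frequencies}
We use this property in an averaged form: $\widehat\mu$ is small at a random frequency, provided two independent samples of that frequency are rarely close.

\begin{thm}\label{thm:flat}
For each $\eps\in(0,1)$ there are integers $m,q\geq1$ such that:
\begin{itemize}
\item[(i)] $Q(\mu^{*m},r)\ll_\eps r^{k-\eps}$ for $0<r\leq1$;
\item[(ii)] if $R\geq1$ and $\eta_1,\eta_2$ are independent, identically distributed random vectors in $B(0,R)$, then
\[
\bigl(\EE|\widehat\mu(\eta_1)|\bigr)^q\ll_\eps R^{2\eps}\,\PP(|\eta_1-\eta_2|\leq2).
\]
\end{itemize}
\end{thm}

Results of this type on the line are due to Kaufman~\cite{Ka}, Feng, Nguyen and Wang~\cite{FNW}, Tsujii~\cite{Ts}, Mosquera and Shmerkin~\cite{MS}, and Rossi and Shmerkin~\cite{RS}. In $\RR^k$ the conclusion is known from \cite{Kh} together with \cite[Section~6]{BY2}, so only the proof is new.

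The idea is that $|\widehat\mu|\leq\kappa<1$ away from the origin. A sum of $m$ independent copies of $\mu$ is therefore spread out over a range of scales that is exponentially long in $m$. Passing from one such range to the next costs only a factor $O(m^k)$. Hochman~\cite{Ho} also studies convolution powers scale by scale, using the Berry--Esseen theorem and entropy.

\section{Proving Theorem~\ref{thm:general} assuming Theorems~\ref{thm:Lo} and~\ref{thm:flat}}\label{s:proof}

\subsection{Linearisation}
Multiplying by a cutoff equal to $1$ near $K$, we may assume that $f$ is smooth and compactly supported on $\RR^k$. Write the frequency as $\xi=R^3v$, with $v\in\Sph^{d-1}$ and $R$ large, and put
\[
\phi=f_v,\qquad s=R^{-1/12}.
\]
In this section constants may depend on $f$, but not on $v$, $R$ or any random choice.

Take the following independent objects: two $s$-branches $\psi_1,\psi_2$, with ratios $s_1,s_2$; an $R^{-2}$-branch $x\mapsto Ax+b$; and a point $X$ with law $\mu$. Set
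\[
Z=AX+b,\qquad u_j=\phi\circ\psi_j,\qquad \eta_j=R^3A^{T}\nabla u_j(b)\qquad(j=1,2).
\]
By (B1), both $Z$ and $\psi_1(Z)$ have law $\mu$. By (B2), $|Z-b|\leq R^{-2}$. The derivatives of $u_j$ of orders $1$ to $3$ are $O(s)$, so $|\eta_j|\leq R$ for large $R$. Taylor's formula gives
\[
R^3u_1(Z)=R^3u_1(b)+\langle\eta_1,X\rangle+O(R^{-1}).
\]
Since $\widehat{\mu_f}(\xi)=\EE\exp(iR^3u_1(Z))$, averaging first over $X$ yields
\begin{equation}\label{e:linear}
|\widehat{\mu_f}(\xi)|\leq\EE|\widehat\mu(\eta_1)|+O(R^{-1}).
\end{equation}
It remains to bound the expectation by a negative power of $R$.

\subsection{Arbitrary self-similar measures}
Assume (a). We must rule out that the rotations cancel the variation of $\nabla\phi$ and make the frequencies collide. If $\nabla u_1$ and $\nabla u_2$ nearly agree at a random point, then most likely their derivatives do too. We can then compare the rotation-invariant quantities $G_{u_1}$ and $G_{u_2}$.

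\begin{claim}\label{c:collision}
There is $\gamma\in(0,1)$ such that $\PP(|\eta_1-\eta_2|\leq2)\ll R^{-\gamma}$.
\end{claim}
\begin{proof}
Put $w=u_1-u_2$ and $t=(3/(\rho R))^{1/4}$, so that $t\ll s^3$. Suppose that $|\eta_1-\eta_2|\leq2$. Then $|\nabla w(b)|\leq2/(\rho R)$ by (B2), and so $|\nabla w(Z)|\leq t^4$ for large $R$.

The point $Z$ has law $\mu$ and is independent of $w$. Apply Theorem~\ref{thm:Lo}(i) to $\partial_1w,\dots,\partial_kw$. After discarding an event of probability $O(t^\alpha)$, we find that all second derivatives of $w$ at $Z$ are at most $t$ in modulus. Hence $G_{u_1}(Z)-G_{u_2}(Z)=O(s^3)$. By~\eqref{e:scaling}, this reads
\[
s_1^2\,G_\phi(\psi_1(Z))=s_2^2\,G_\phi(\psi_2(Z))+O(s^3).
\]
Since $s_1,s_2\in[\rho s,s]$ and $|\psi_2(Z)-\psi_2(0)|\leq s$, we obtain
\begin{equation}\label{e:coincide}
G_\phi(\psi_1(Z))=(s_2/s_1)^2\,G_\phi(\psi_2(0))+O(s).
\end{equation}

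To bound the probability of~\eqref{e:coincide}, condition on $\psi_2$. The point $\psi_1(Z)$ still has law $\mu$. By (B3), the main term on the right belongs to a non-random set of $O((\log R)^N)$ points $y$. These all lie in a ball $B\subset\RR^2$ that depends only on $\mu$ and $f$. By (a) and Lemma~\ref{l:bochner}, Theorem~\ref{thm:Lo}(ii) applies to the family
\[
G_{f_v}-y,\qquad(v,y)\in\Sph^{d-1}\times B .
\]
A union bound over $y$ shows that~\eqref{e:coincide} has probability $O(s^\beta(\log R)^N)$. Thus
\[
\PP(|\eta_1-\eta_2|\leq2)\ll R^{-\alpha/4}+R^{-\beta/12}(\log R)^N. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general} under \textup{(a)}]
Given $(A,b)$, the vectors $\eta_1,\eta_2$ are independent and identically distributed. Apply Jensen's inequality, then Theorem~\ref{thm:flat}(ii) conditionally with $\eps=\gamma/4$, and then Claim~\ref{c:collision}:
\begin{align*}
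\bigl(\EE|\widehat\mu(\eta_1)|\bigr)^q
&\leq\EE\Bigl[\bigl(\EE\bigl[\,|\widehat\mu(\eta_1)|\bigm| A,b\,\bigr]\bigr)^q\Bigr]\\
&\ll R^{\gamma/2}\,\PP(|\eta_1-\eta_2|\leq2)\ll R^{-\gamma/2}.
\end{align*}
Together with~\eqref{e:linear}, this completes the proof.
\end{proof}

\subsection{Self-similar measures with polynomial Fourier decay}
\begin{proof}[Proof of Theorem~\ref{thm:general} under \textup{(b)}]
Let $|\widehat\mu(\zeta)|\ll|\zeta|^{-\sigma}$. Theorem~\ref{thm:Lo}(ii) applies to the family $\nabla f_v$, $v\in\Sph^{d-1}$. Thus $|\nabla\phi(\psi_1(Z))|>s$ outside an event of probability $O(s^\beta)$. When this inequality holds, $|\nabla u_1(Z)|\geq\rho s^2$, so $|\nabla u_1(b)|\gg s^2$ and $|\eta_1|\gg Rs^2=R^{5/6}$. Therefore
\[
\EE|\widehat\mu(\eta_1)|\ll R^{-\beta/12}+R^{-5\sigma/6},
\]
and we conclude by~\eqref{e:linear}.
\end{proof}

\section{Uniform measure \L{}ojasiewicz inequality: Theorem~\ref{thm:Lo}}\label{s:lo}

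\subsection{Hyperplanes}
Flattening implies non-concentration near hyperplanes, as was observed by Khalil~\cite{Kh}; see also \cite[Section~2.2]{AK}.

\begin{lma}\label{l:slab}
There is $\alpha>0$ such that, uniformly in $t>0$ and in affine hyperplanes $W$, the closed $t$-neighbourhood $W^{(t)}$ satisfies $\mu(W^{(t)})\ll t^\alpha$.
\end{lma}
\begin{proof}
We may assume $t\leq1$. Take $m$ from Theorem~\ref{thm:flat}(i) with $\eps=1/2$. A sum of $m$ points of $K\cap W^{(t)}$ lies in $B(0,m)$ and within $mt$ of a fixed hyperplane. This region is covered by $O_m(t^{1-k})$ balls of radius $t$. Hence
\[
\mu(W^{(t)})^m\ll t^{1-k}\,Q(\mu^{*m},t)\ll t^{1/2}. \qedhere
\]
\end{proof}

\subsection{Smooth functions}
\begin{proof}[Proof of Theorem~\ref{thm:Lo}\textup{(i)}]
Let $E=\{|h|\leq t^4,\ |\nabla h|>t\}$, and let $\psi(x)=Ax+b$ be a $t^2$-branch. By (B1), $\mu(E)=\EE\,\mu(\psi^{-1}E)$. Fix $\psi$, and suppose that $x_0,x\in K\cap\psi^{-1}E$. Their images under $\psi$ lie in $K$ and are at most $2t^2$ apart, so Taylor's formula gives
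\[
\bigl|\langle A^T\nabla h(\psi(x_0)),\,x-x_0\rangle\bigr|\leq(2+2M)t^4 .
\]
Also $|A^T\nabla h(\psi(x_0))|\geq\rho t^3$. Thus $K\cap\psi^{-1}E$ lies within $O_M(t)$ of a hyperplane, and Lemma~\ref{l:slab} gives $\mu(\psi^{-1}E)\ll_M t^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Lo}\textup{(ii)}]
Here a \emph{derivative} means a partial derivative of a component of $g_\theta$, possibly of order $0$. By compactness there are $D\geq1$ and $c\in(0,1)$ such that, at every $(\theta,x)\in\Theta\times K$, some derivative of order at most $D$ exceeds $c$ in modulus. Put $t_j=\delta^{4^{-j}}$, so that $t_{j-1}=t_j^4$. We may assume that $\delta$ is so small that $t_0<\dots<t_D\leq c$.

Suppose that $x\in K$ and $|g_\theta(x)|\leq\delta$. Let $j$ be least such that some derivative of order $j$ exceeds $t_j$ in modulus at $x$. Then $1\leq j\leq D$, and some derivative $h$ of order $j-1$ satisfies
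\[
|h(x)|\leq t_j^4,\qquad|\nabla h(x)|>t_j .
\]
There are boundedly many choices of $h$, and their Hessians on $B(0,1)$ are bounded uniformly in $\theta$. Part (i) now gives $\mu\{|g_\theta|\leq\delta\}\ll t_D^\alpha=\delta^{\alpha4^{-D}}$.
\end{proof}

\section{Fourier decay outside sparse frequencies: Theorem~\ref{thm:flat}}\label{s:flat}

\subsection{Two lemmas}
The first lemma is a form of Esseen's concentration inequalities~\cite{Es}.

\begin{lma}\label{l:esseen}
For every probability measure $\nu$ on $\RR^k$ and every $r>0$,
\[
r^k\int_{B(0,1/r)}|\widehat\nu(\xi)|^2\,d\xi\ \ll_k\ Q(\nu,r)\ \ll_k\ r^k+\sup_{|\xi|\geq1}|\widehat\nu(\xi)| .
\]
\end{lma}
\begin{proof}
The formula for the Fourier transform of a Gaussian gives
\[
\int e^{-|x-y|^2/(2r^2)}\,d\nu(x)=\frac{r^k}{(2\pi)^{k/2}}\int\widehat\nu(\xi)\,e^{-i\langle\xi,y\rangle}e^{-r^2|\xi|^2/2}\,d\xi .
\]
The left side is at least $e^{-1/2}\nu(B(y,r))$. Splitting the right side at $|\xi|=1$ proves the second inequality.

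For the first, integrate the identity against $d\nu(y)$. The right side becomes a multiple of $r^k\int|\widehat\nu(\xi)|^2e^{-r^2|\xi|^2/2}\,d\xi$. The left side is $O_k(Q(\nu,r))$ for each $y$, as one sees by dividing $\RR^k$ into cubes of side $r$.
\end{proof}

The second lemma says that $\mu$ satisfies Cram\'er's condition.

\begin{lma}\label{l:cramer}
There is $\kappa\in(0,1)$ such that $|\widehat\mu(\xi)|\leq\kappa$ whenever $|\xi|\geq\rho$.
\end{lma}
\begin{proof}
If $0<|\xi|\leq1$, then $\langle\xi,\cdot\rangle$ is non-constant on $K$ and takes values in $[-1,1]$ there, so $|\widehat\mu(\xi)|<1$. By continuity, some $\kappa\in(0,1)$ bounds $|\widehat\mu|$ on the annulus $\rho\leq|\xi|\leq1$. If $|\xi|>1$, take a $|\xi|^{-1}$-branch $x\mapsto Ax+b$. Then $A^T\xi$ lies in this annulus, and (B1) gives $|\widehat\mu(\xi)|\leq\EE|\widehat\mu(A^T\xi)|\leq\kappa$.
\end{proof}

\subsection{Convolution powers}
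\begin{proof}[Proof of Theorem~\ref{thm:flat}\textup{(i)}]
Let $m\geq1$, and put $\nu=\mu^{*m}$ and $\delta=\kappa^{m/k}$. We claim that
\begin{equation}\label{e:step}
Q(\nu,m\delta r)\leq C\,m^k\delta^k\,Q(\nu,mr)\qquad(0<r\leq1),
\end{equation}
where $C$ depends only on $k$.

For $1\leq j\leq m$, take an $r$-branch $x\mapsto A_jx+b_j$ and a point $X_j$ with law $\mu$, all independent. By (B1), $\nu$ is the law of
\[
S=V+rY,\qquad\text{where }\ V=\sum_j b_j,\quad Y=\sum_j r^{-1}A_jX_j .
\]
Note that $|Y|\leq m$. Given the branches, the law of $Y$ has Fourier transform $\prod_j\widehat\mu(r^{-1}A_j^T\xi)$. By (B2) and Lemma~\ref{l:cramer}, its modulus is at most $\kappa^m=\delta^k$ for $|\xi|\geq1$. By Lemma~\ref{l:esseen} and~\eqref{e:cover}, the conditional probability that $Y$ lies in any given ball of radius $m\delta$ is therefore $O_k(m^k\delta^k)$.

Now let $y\in\RR^k$. The event $|S-y|\leq m\delta r$ says that $Y\in B((y-V)/r,m\delta)$. It can occur only if $|V-y|\leq2mr$. This last condition depends only on the branches, and it implies $|S-y|\leq3mr$. Hence
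\[
\PP(|S-y|\leq m\delta r)\ll_k m^k\delta^k\,\PP(|V-y|\leq2mr)\leq m^k\delta^k\,Q(\nu,3mr),
\]
and~\eqref{e:step} follows from~\eqref{e:cover}.

Since $\delta^{-\eps}=\kappa^{-\eps m/k}$ grows exponentially in $m$, we can fix $m$ with $Cm^k\leq\delta^{-\eps}$. Iterating~\eqref{e:step} gives $Q(\nu,m\delta^n)\leq\delta^{n(k-\eps)}$ for all $n\geq0$. For $\delta^{n+1}<r\leq\delta^n$, this yields $Q(\nu,r)\leq\delta^{-k}r^{k-\eps}$.
\end{proof}

\subsection{Random frequencies}
\begin{proof}[Proof of Theorem~\ref{thm:flat}\textup{(ii)}]
Take $m$ from part (i). Lemma~\ref{l:esseen}, applied to $\mu^{*m}$ with $r=1/(2R)$, gives
\[
\int_{B(0,2R)}|\widehat\mu|^{2m}\ll_\eps R^\eps .
\]
Since $K\subseteq B(0,1)$, the function $\widehat\mu$ is $1$-Lipschitz. If $a=|\widehat\mu(\xi)|$, then $|\widehat\mu|\geq a/2$ on $B(\xi,a/2)\subseteq B(\xi,1)$. Hence
\[
|\widehat\mu(\xi)|^{2m+k}\ll_\eps\int_{B(\xi,1)}|\widehat\mu|^{2m}.
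\]
Put $\xi=\eta_1$ and take expectations. By Fubini's theorem,
\[
\EE|\widehat\mu(\eta_1)|^{2m+k}\ll_\eps\int_{B(0,2R)}\PP(|\eta_1-\zeta|\leq1)\,|\widehat\mu(\zeta)|^{2m}\,d\zeta .
\]
By independence, $\PP(|\eta_1-\zeta|\leq1)^2\leq\PP(|\eta_1-\eta_2|\leq2)$ for every $\zeta$. The right side is therefore $O_\eps\bigl(R^\eps\,\PP(|\eta_1-\eta_2|\leq2)^{1/2}\bigr)$. Jensen's inequality and squaring give the result with $q=4m+2k$.
\end{proof}

\section{Open problems}\label{s:open}

\textbf{The size of the exponent.} The exponent in our proof of Theorem~\ref{thm:Lo}(ii) decreases exponentially with the order of vanishing $D$. For Lebesgue measure, van der Corput's lemma gives a Fourier decay exponent of order $1/D$. Does Theorem~\ref{thm:general} hold with an exponent at least $c(\mu)/D$?

\medskip
\textbf{Self-affine measures.} We used conformality in (B2) and in~\eqref{e:scaling}. For which self-affine measures does Theorem~\ref{thm:general} remain true?

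\end{document}
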